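\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\x}{{\cdot}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\bf A Steiner Structure $\dS_2[2,3,13]$, Verified by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Steiner structure $\dS_q[t,k,n]$ is a family of $k$-dimensional subspaces
of $\F_q^n$ that covers every $t$-dimensional subspace once. The first
nontrivial example was an $\dS_2[2,3,13]$. Its known proofs rest on machine
arithmetic in $\F_{2^{13}}$, for instance on sorting $630$ differences into
cyclotomic cosets. We give a proof that can be checked with pencil and paper.
The Frobenius map and the cyclic shifts act on exponents as affine maps, so
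they preserve the ratio in which one exponent divides the segment between two
others. Hence the orbit of a two-dimensional subspace can be labelled by a
small fraction, and one congruence certifies the label. These fractions
separate all the orbits. The base blocks are those of Etzion and Vardy; the
new part is the proof that they work.
\end{abstract}

\section{Introduction}

A \emph{Steiner structure} $\dS_q[t,k,n]$ is a family of $k$-dimensional
subspaces of $\F_q^n$, called \emph{blocks}, with exactly one block through
every $t$-dimensional subspace. It is nontrivial if $1<t<k<n$. The first
nontrivial structures were found by Etzion and Vardy~\cite{EV} and by Braun
and Wassermann~\cite{BW}; the joint account is~\cite{BEOVW}.

\begin{theorem}\label{thm:main}
There exists a Steiner structure $\dS_2[2,3,13]$.
\end{theorem}

These papers list fifteen base blocks and leave their properties to a
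computer. Buratti, Naki\'c and Wassermann~\cite[Section~6.1]{BNW} revisited
the verification by means of difference tables, and theirs is the closest
work to ours. General existence theorems are now known for sufficiently large
admissible~$n$~\cite{KSS}, and a recent preprint~\cite{qSTS} treats $t=2$,
$k=3$ and admissible $n\ge 10(q^2+q+1)$. Neither theorem reaches $n=13$.

This paper gives a self-contained proof of Theorem~\ref{thm:main} in which
difference sets and cyclotomic cosets are replaced by one elementary
invariant. We borrow the choice of the fifteen orbits from~\cite{EV}, but we
assume nothing about them.

Section~\ref{sec:map} introduces the mappings and the invariant.
Section~\ref{sec:gen} contains the counting argument, and
Section~\ref{sec:13} proves Theorem~\ref{thm:main}.
Section~\ref{sec:what} compares the proof with the earlier ones, and
Section~\ref{sec:end} says what remains open.

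\section{Mappings and Ratios}\label{sec:map}

Let $n\ge5$ be a prime, let $N=2^n-1$, and identify $\F_2^n$ with $\F_{2^n}$.
Fix a primitive element $\alpha$ and write $\log\alpha^e=e\in\Z_N$. A
\emph{line} is a two-dimensional subspace, and its \emph{points} are its three
nonzero elements. The Frobenius map and the cyclic shifts generate the group
\[
G=\{\,y\mapsto\alpha^c y^{2^s} : c\in\Z_N,\ 0\le s<n\,\}
\]
of $nN$ linear maps. On logarithms these act by $e\mapsto 2^se+c$.

\begin{lemma}\label{lem:free}
Only the identity of $G$ maps a line to itself.
\end{lemma}
\begin{proof}
The order of $G$ is prime to $6$, so an element that permutes the three points
of a line fixes each of them. If $y,y'$ are two of the points, then
$(y/y')^{2^s}=y/y'\notin\F_2$. As $n$ is prime, $s=0$, and then $c=0$.
\end{proof}

List the points of a line in some order, and let $e_1,e_2,e_3$ be their
logarithms. A \emph{relation} of the line is a nonzero integer triple
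$u=(u_1,u_2,u_3)$ with
\[
u_1+u_2+u_3=0,\qquad u_1e_1+u_2e_2+u_3e_3\equiv0\pmod N .
\]
The absolute values of its entries are $p$, $r$ and $p+r$ for some
$0\le p\le r$. Define the \emph{height} of $u$ to be $h(u)=p+r$ and its
\emph{ratio} to be $\rho(u)=p/r\in\mathbb{Q}$. Permuting the entries changes
neither, and proportional triples have the same ratio.

\begin{lemma}\label{lem:ratio}
Suppose that $N$ is prime. Let $\ell$ and $\ell'$ be lines in the same
$G$-orbit, and let $z$ be a relation of~$\ell'$.
\begin{enumerate}
\item[(i)] If $u$ is a relation of $\ell$ and $h(u)h(z)<N$, then
$\rho(z)=\rho(u)$.
\item[(ii)] If $u,v,w$ are relations of $\ell$ for one ordering of its points,
$u+v+w=0$, and all three have height less than $2N/h(z)$, then $\rho(z)$ is
one of $\rho(u),\rho(v),\rho(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sum z_i=0$, we have $\sum z_i(2^se_i+c)=2^s\sum z_ie_i$. Thus $G$
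preserves relations, and after permuting its entries we may take $z$ to be a
relation of $\ell$ in the given ordering. For another such relation $u$, put
\[
D(u)=u_1z_2-u_2z_1=u_2z_3-u_3z_2=u_3z_1-u_1z_3 .
\]
The three expressions agree because both triples have sum zero. Over the
field $\Z_N$, the vectors $(u_1,u_2)$ and $(z_1,z_2)$ are both orthogonal to
the nonzero vector $(e_1-e_3,\,e_2-e_3)$. Hence $N$ divides $D(u)$. The
expression that involves the two entries of $u$ of least absolute value shows
that $|D(u)|\le h(u)h(z)$. If $D(u)=0$, then $u$ and $z$ are proportional.
This proves~(i).

In (ii), the numbers $D(u),D(v),D(w)$ lie in $\{0,N,-N\}$ and have sum zero,
so one of them is zero.
\end{proof}

The bound in (i) is the familiar uniqueness argument for writing a residue as
a small fraction (rational reconstruction), made symmetric in three variables.

\section{Steiner Structures $\dS_2[2,k,n]$ from Orbits}\label{sec:gen}

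The next statement is the standard orbit count of Kramer and
Mesner~\cite{KM}, for the group used in~\cite{EV}.

\begin{theorem}\label{thm:count}
Let $X_1,\dots,X_b$ be $k$-dimensional subspaces of $\F_{2^n}$, and list the
lines of each in turn. If the list has $(N-1)/(6n)$ entries, all in different
$G$-orbits, then the subspaces $gX_j$, with $g\in G$ and $1\le j\le b$, form
an $\dS_2[2,k,n]$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:free} and the hypothesis, the lines $g\ell$, with $g\in G$
and $\ell$ in the list, are all different. There are $N(N-1)/6$ of them, and
this is the total number of lines. So each line lies in $gX_j$ for exactly
one pair $(g,j)$.
\end{proof}

\section{The Structure $\dS_2[2,3,13]$}\label{sec:13}

Now let $n=13$, so that $N=8191$ is prime and $(N-1)/(6n)=105=15\cdot7$.

We write $[c]$ for the polynomial over $\F_2$ whose coefficients are the
binary digits of~$c$. For example, $[2]=x$, $[3]=x+1$ and $[13]=x^3+x^2+1$.
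The brackets are omitted in the tables: there, $141=3^2\x41$ means
$x^7+x^3+x^2+1=(x+1)^2(x^5+x^3+1)$.

Let $m=x^{13}+x^4+x^3+x+1$. Repeated squaring modulo $m$ gives, for
$x^{2^4},\dots,x^{2^{13}}$, the values
\[
[216],\ [4470],\ [3478],\ [6753],\ [6432],\ [2713],\ [5132],\ [5514],\
[5488],\ [2].
\]
Thus $m$ divides $x^{2^{13}}-x$. It has no root in $\F_2$, so it is
irreducible. We take $\F_{2^{13}}=\F_2[x]/(m)$ and $\alpha=x$, which is
primitive because $N$ is prime.

Besides $\log x=1$, we need only twenty logarithms. They come from
congruences between products of small polynomials, as in the index calculus
method (see~\cite{Cop}).

\begin{table}[ht]
\centering\small
$\begin{array}{|r|l|l||r|l|r|}
\hline
f&\text{congruence modulo }m&\log f&f&\text{congruence modulo }m&\log f\\
\hline
7 &3^2\x7\equiv2^{13}&13-2a\equiv6336&61&7^2\x31\x61\equiv2^2\x3&6574\\
25&25\equiv2\x3^4\x7^4&53-4a\equiv4508&41&3^3\x41\x61\equiv2^3\x31&5081\\
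59&59\equiv2^5\x3^8&5+8a\equiv7477&47&47\equiv2^2\x3^2\x7\x11\x25&5013\\
13&2^3\x3\x7\x13\x25^2\equiv1&9a-122\equiv93&67&3^3\x25\x67\equiv2\x41&5963\\
31&13\x31\equiv2^7\x3^2\x7^2&155-11a\equiv6263&73&2^4\x3\x7\x73\equiv11&1407\\
19&19\equiv2^3\x3^2\x31^2&313-20a\equiv6206&87&2^2\x41\x87\equiv3^2\x11&5466\\
3 &2^3\x3\x19\x59\equiv7\x13&a\equiv934&91&91\equiv2^6\x3\x11\x13&1523\\
55&2\x55\equiv3^6\x7\x59&3034&97&3^7\x97\equiv2^2\x7\x11&290\\
11&3^5\x11\x55\equiv2^3&490&109&3^3\x19\x109\equiv2\x11&7865\\
37&2^2\x3^3\x13\x37\equiv7&3439&115&7\x41\x115\equiv2\x3^6&2379\\
\hline
\end{array}$
\caption{Twenty logarithms. The left half is read first.}
\label{tab:log}
\end{table}

\begin{lemma}\label{lem:log}
The logarithms in Table~\ref{tab:log} are correct.
\end{lemma}
\begin{proof}
The two sides of the fourth congruence differ by $[31]\,m$. In every other
congruence they differ by exactly~$m$. Put $a=\log[3]$. The first six
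congruences give, in order, the stated expressions in~$a$. The seventh then
reads $321-11a\equiv7a-109$, so $9a\equiv215$ and $a\equiv934\pmod{8191}$.
Each later congruence contains one new factor, to the first power, and so
determines its logarithm.
\end{proof}

Row $j$ of Table~\ref{tab:blocks} lists seven distinct nonzero polynomials
$y_0,\dots,y_6$, the last four obtained from the first three by the rule
$y_{i+3}=y_i+y_{i+1}$. They are therefore the nonzero elements of a
three-dimensional subspace~$X_j$, whose seven lines have the points
\[
\ell_{j,i}:\quad(y_i,\ y_{i+1},\ y_{i+3}),\qquad i\in\Z_7 .
\]
Under each polynomial is its logarithm, which is read off from the displayed
factorization and Lemma~\ref{lem:log}.

\begin{table}[p]
\centering\scriptsize
\setlength{\arraycolsep}{2.5pt}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|r|c|c|c|c|c|c|c|}
\hline
j&y_0&y_1&y_2&y_3&y_4&y_5&y_6\\ \hline
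1&64{=}2^6&128{=}2^7&13&192{=}2^6\x3&141{=}3^2\x41&205{=}7\x47&77{=}3\x59\\
 &6&7&93&940&6949&3158&220\\ \hline
2&1&128{=}2^7&96{=}2^5\x3&129{=}3\x11\x13&224{=}2^5\x7&225{=}3^3\x19&97\\
 &0&7&939&1517&6341&817&290\\ \hline
3&256{=}2^8&176{=}2^4\x11&31&432{=}2^4\x3^2\x7&175{=}3^2\x7\x13&431{=}11\x61&287{=}3^3\x7\x11\\
 &8&494&6263&17&106&7064&1437\\ \hline
4&76{=}2^2\x19&158{=}2\x7\x25&259{=}7\x109&210{=}2\x3^3\x11&413{=}3^2\x7\x19&465{=}19\x31&335{=}3^2\x67\\
 &6208&2654&6010&3293&6219&4278&7831\\ \hline
5&118{=}2\x59&151{=}7^2\x11&549{=}3^2\x7\x59&225{=}3^3\x19&690{=}2\x7\x115&708{=}2^2\x3^2\x37&595{=}25\x59\\
 &7478&4971&7490&817&525&5309&3794\\ \hline
6&19&398{=}2\x13\x19&620{=}2^2\x13\x31&413{=}3^2\x7\x19&994{=}2\x3^3\x7\x13&1009{=}25\x41&639{=}3^2\x7\x61\\
 &6206&6300&6358&6219&1041&1398&6587\\ \hline
7&57{=}3^2\x13&413{=}3^2\x7\x19&656{=}2^4\x41&420{=}2^2\x3^3\x11&781{=}11\x115&820{=}2^2\x7\x47&681{=}7\x11\x25\\
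 &1961&6219&5085&3294&2869&3160&3143\\ \hline
8&21{=}7^2&105{=}3^3\x11&672{=}2^5\x7^2&124{=}2^2\x31&713{=}31\x59&732{=}2^2\x3\x109&693{=}3\x7^2\x31\\
 &4481&3292&4486&6265&5549&610&3487\\ \hline
9&205{=}7\x47&300{=}2^2\x3^3\x13&516{=}2^2\x3\x11\x13&481{=}11\x55&808{=}2^3\x3\x7\x13&997{=}7^3\x11&713{=}31\x59\\
 &3158&2897&1519&3524&7366&3116&5549\\ \hline
10&45{=}3^3\x7&473{=}3^2\x109&644{=}2^2\x7\x59&500{=}2^2\x3^2\x25&861{=}25\x37&880{=}2^4\x55&681{=}7\x11\x25\\
 &947&1542&5624&6378&7947&3038&3143\\ \hline
11&8{=}2^3&87&416{=}2^5\x13&95{=}3^2\x19&503{=}3\x11\x19&511{=}7\x73&424{=}2^3\x3\x19\\
 &3&5466&98&8074&7630&7743&7143\\ \hline
12&108{=}2^2\x3^2\x7&182{=}2\x91&293{=}3\x11\x25&218{=}2\x109&403{=}7^2\x31&511{=}7\x73&329{=}3\x13\x19\\
 &15&1524&5932&7866&2553&7743&7233\\ \hline
13&9{=}3\x7&82{=}2\x41&261{=}19^2&91&343{=}3\x7\x47&350{=}2\x3^2\x7\x13&268{=}2^2\x67\\
 &7270&5082&4221&1523&4092&107&5965\\ \hline
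14&91&146{=}2\x73&792{=}2^3\x3^2\x31&201{=}3^2\x61&906{=}2\x13\x41&977{=}3^3\x67&835{=}7\x11\x19\\
 &1523&1408&8134&251&5175&574&4841\\ \hline
15&4{=}2^2&40{=}2^3\x3^2&537{=}3^2\x11\x19&44{=}2^2\x11&561{=}3^5\x31&565{=}11\x91&541{=}7^2\x41\\
 &2&1871&373&492&2742&2013&1371\\ \hline
\end{array}$
\caption{The base blocks $X_j$ and the logarithms of their points.}
\label{tab:blocks}

\bigskip
\setlength{\arraycolsep}{4pt}
$\begin{array}{|r|c|c|c|c|c|c|c|}
\hline
j&y_0,y_1,y_3&y_1,y_2,y_4&y_2,y_3,y_5&y_3,y_4,y_6&y_4,y_5,y_0&y_5,y_6,y_1&y_6,y_0,y_2\\ \hline
1&12,67,-79&5,26,-31&30,-71,41&-63,25,38&*&-29,6,23&-46,27,19\\
2&-59,43,16&-87,8,79&31,18,-49&*&58,1,-59&23,21,-44&27,-71,44\\
3&53,1,-54&-69,11,58&2,73,-75&23,-43,20&-72,1,71&6,19,-25&37,33,-70\\
4&56,-65,9&10,-53,43&22,47,-69&19,-23,4&47,13,-60&5,19,-24&-58,37,21\\
5&*&9,46,-55&-51,50,1&82,3,-85&-85,61,24&28,15,-43&-80,67,13\\
6&-88,87,1&5,69,-74&66,-73,7&16,-69,53&11,-51,40&1,-40,39&84,-89,5\\
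7&-18,17,1&12,41,-53&-77,67,10&70,-81,11&35,-47,12&-61,58,3&-39,19,20\\
8&57,-59,2&11,-85,74&33,-40,7&-20,19,1&1,-23,22&4,-71,67&49,39,-88\\
9&62,3,-65&22,7,-29&9,-25,16&71,7,-78&*&-21,11,10&-87,44,43\\
10&35,-41,6&13,-57,44&-27,16,11&*&-90,31,59&-72,11,61&81,-85,4\\
11&19,26,-45&63,-79,16&25,33,-58&-73,5,68&26,-87,61&-79,34,45&86,-89,3\\
12&31,-50,19&-79,22,57&32,5,-37&61,3,-64&4,75,-79&-73,58,15&15,-41,26\\
13&41,-57,16&20,37,-57&53,-73,20&9,53,-62&30,29,-59&5,56,-61&10,-89,79\\
14&4,31,-35&12,-65,53&-69,8,61&22,-41,19&33,-37,4&-59,31,28&10,-31,21\\
15&4,43,-47&*&*&3,-16,13&-44,7,37&29,41,-70&-31,27,4\\ \hline
\end{array}$

\medskip
$\begin{array}{|l|c|c|c|}
\hline
*&u&v&w=-u-v\\ \hline
\ell_{1,4}&65,-99,34&44,59,-103&-109,40,69\\
\ell_{2,3}&43,-94,51&-94,15,79&51,79,-130\\
\ell_{5,0}&73,19,-92&-93,88,5&20,-107,87\\
\ell_{9,4}&73,-97,24&28,75,-103&-101,22,79\\
\ell_{10,3}&-93,20,73&5,87,-92&88,-107,19\\
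\ell_{15,1}&-91,30,61&-3,91,-88&94,-121,27\\
\ell_{15,2}&55,-97,42&68,29,-97&-123,68,55\\ \hline
\end{array}$
\caption{Relations of the $105$ lines $\ell_{j,i}$.}
\label{tab:rel}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $98$ of the lines $\ell_{j,i}$, Table~\ref{tab:rel} gives one relation of
height at most~$90$. For each of the seven starred lines it gives relations
$u,v,w$ with sum zero and heights at most $130$, where $h(u)\le99$. Each entry
is checked by substitution. For example, the points of $\ell_{1,0}$ have
logarithms $6,7,940$, and
\[
12\cdot6+67\cdot7-79\cdot940=-9\cdot8191 ,
\]
so $(12,67,-79)$ is a relation, with ratio $12/67$.

The $119$ ratios $p/r$ in Table~\ref{tab:rel} are in lowest terms, and sorting
them shows that they are all different:
\begin{center}\small
$\begin{array}{|r|l||r|l||r|l|}
\hline
p&r&p&r&p&r\\ \hline
1&17,19,22,39,50,53,58,71,87&15&26,28,58,79&30&41,61\\
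2&57,73&16&41,43,53,63&31&59\\
3&13,58,61,62,82,86,88&18&31&33&37\\
4&19,27,31,33,43,67,75,81&19&20,22,26,27,31,73,88&34&45,65\\
5&19,26,32,56,68,69,84,87,88&20&23,37,53,73,87&39&49\\
6&19,23,35&21&23,37&40&69\\
7&22,33,37,66,71&22&47,57,79&42&55\\
8&61,79&24&61,73&43&44,51\\
9&16,46,53,56&25&33,38&44&59\\
10&11,21,43,67,79&26&61&51&79\\
11&16,40,58,61,70,74&27&44,94&55&68\\
12&35,41,53,67&28&31,75&&\\
13&44,47,67&29&30,41,68&&\\ \hline
\end{array}$
\end{center}

Suppose that two of the $105$ listed lines lie in one orbit. If neither is
starred, their ratios agree by Lemma~\ref{lem:ratio}(i), since $90^2<8191$.
If one is starred, let $z$ be the first listed relation of the other. Since
$99\cdot130<2\cdot8191$, Lemma~\ref{lem:ratio}(ii) shows that $\rho(z)$ is one
of the three ratios of the starred line. In both cases a ratio is repeated,
which is false. So the $105$ lines lie in different orbits, and
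Theorem~\ref{thm:count} applies.
\end{proof}

\section{What Has Been Simplified?}\label{sec:what}

The certificate in~\cite{EV,BEOVW,BNW} consists of fifteen sets of exponents,
and it leaves the reader two computations.

The first is to show that each set is a subspace. This means evaluating $90$
powers of $\alpha$, with exponents up to $8110$, or tabulating the field. Our
blocks are subspaces by construction. They were moved within their orbits
until all their points had degree at most $9$ and factors of degree at
most~$6$, and twenty polynomial identities then supply every logarithm.

The second is to show that $630$ differences, or $315$ up to sign, lie in
different cyclotomic cosets. For each difference one must run through its
thirteen conjugates, as in~\cite{EV}, or take a further discrete logarithm
in~$\Z_{8191}$, as in~\cite{BNW}. A relation holds for all shifts and all
conjugates of a line at once. This step is therefore replaced by
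$98+2\cdot7=112$ linear congruences with small coefficients, and no conjugate
of any line is ever computed.

To compare the tables, note that the exponents in~\cite{EV} refer to
$x^{-1}$, a root of the reciprocal of~$m$; the polynomial printed there was
corrected in~\cite{BEOVW}. With this reading, $X_j$ lies in the orbit of their
$j$th block. For example, $e\mapsto7-e$ takes their first set of exponents to
the logarithms in the first row of Table~\ref{tab:blocks}.

\section{Conclusion and Open Problems}\label{sec:end}

The existence of an $\dS_2[2,3,13]$ follows from an orbit count, a bound on a
$2\times2$ determinant, and tables that can be checked by hand. The proof is
still the verification of an example. The fifteen orbits came from the
computer search of~\cite{EV}, which used an exact-cover formulation suggested
by \"Osterg{\aa}rd, and we have no construction that would produce them
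without a search. Finding one is the main problem left here.

We also have no structural reason why ratios separate all the orbits when
$n=13$. Two orbits with a common relation would give a word of weight three in
a binary cyclic code with two zeros. Such words are studied in~\cite{CTZ}, and
for larger $n$ a second invariant may be needed to break ties.

\begin{thebibliography}{9}

\bibitem{BEOVW}
M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy and A.~Wassermann,
Existence of $q$-analogs of Steiner systems,
\emph{Forum Math. Pi} 4 (2016), e7.

\bibitem{BW}
M.~Braun and A.~Wassermann, $q$-Steiner systems do exist, arXiv:1211.2758.

\bibitem{BNW}
M.~Buratti, A.~Naki\'c and A.~Wassermann,
Graph decompositions in projective geometries, arXiv:1907.03194.

\bibitem{CTZ}
P.~Charpin, A.~Tiet\"av\"ainen and V.~Zinoviev,
On binary cyclic codes with minimum distance $d=3$,
\emph{Problems Inform. Transmission} 33 (1997).

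\bibitem{Cop}
D.~Coppersmith, Fast evaluation of logarithms in fields of characteristic two,
\emph{IEEE Trans. Inform. Theory} 30 (1984), 587--594.

\bibitem{EV}
T.~Etzion and A.~Vardy, $q$-Analogs of Steiner systems, arXiv:1211.2393.

\bibitem{KSS}
P.~Keevash, A.~Sah and M.~Sawhney, The existence of subspace designs,
arXiv:2212.00870.

\bibitem{KM}
E.~S.~Kramer and D.~M.~Mesner, $t$-designs on hypergraphs,
\emph{Discrete Math.} 15 (1976), 263--296.

\bibitem{qSTS}
Existence of $q$-analogs of Steiner triple systems, preprint,
arXiv:2612.48301.

\end{thebibliography}

\end{document}
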